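\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Sep}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\bH}{{\mathbf H}}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\fib}{hofiber}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Cobordism obstructions to embedding in every range}
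\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^m$ be a closed manifold and $N^n$ any manifold, $n\geq3$. We resolve each stage of the Taylor tower of $\emb(M,N)$ into principal fibrations, classified by maps to explicit twisted cobordism spaces that depend only on the underlying map $M\to N$. The resolution is exact and has no restriction on range. Its first step is a complete obstruction to lifting from stage $k-1$ to stage $k$ when $n-m\geq2$. When $n-m\geq3$ it gives a $(k(n-m-2)+1-m)$-cartesian square for the space of embeddings, and this number is optimal. For $k=3$ and $N=\RR^n$ one obtains Munson's obstruction group and his $3/4$ range.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{Wh} showed that a map from a closed manifold $M^m$ to a manifold $N^n$ can be deformed to an embedding if $n\geq2m+1$. For smaller $n$ one has to contend with double points. By the work of Haefliger \cite{Ha} and Dax \cite{Dax}, their cobordism class decides whether an immersion is regularly homotopic to an embedding as long as $2n\geq3m+3$.

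The calculus of embeddings \cite{We} places these results at the bottom of a tower of approximations $\T_k\emb(M,N)$. For $m<n$ its first stage is the space of immersions. The tower converges in codimension at least three.

\begin{thm}[Goodwillie, Klein, Weiss \cite{GK,GW}]\label{GKW}
If $n-m\geq3$, the map $\emb(M,N)\to\T_k\emb(M,N)$ is $(k(n-m-2)+1-m)$-connected.
\end{thm}

It remains to say what obstructs a lift from one stage to the next. Munson did this for the third stage, with a cobordism space $C_3$ built from triples of points of $M$.

\begin{thm}[Munson \cite{Mu}]\label{Munson}
There is a $(3n-4m-5)$-cartesian square
\[
\begin{CD}
\emb(M,\RR^n) @>>> \ast\\
@VVV @VVV\\
\T_2\emb(M,\RR^n) @>>> C_3 .
\end{CD}
\]
\end{thm}

This theorem treats one stage and one target, and its square is cartesian only in a range. There has been progress on the first two points. Klein and Williams \cite[\S1.4]{KW} define an invariant at every stage $k$, with values in the homology of a parametrized spectrum. They prove that it is a complete obstruction to lifting if $N$ is $\rho$-connected for some $\rho$ with $m-1-(k-1)(n-m-2)\leq\rho\leq n-2$. Arone and Krushkal \cite[Conjecture 7.14]{AK} proposed an explicit $(k(n-2)+1)$-cartesian square for configurations of $k$ points in $\RR^n$. Idrissi recently proved their conjecture \cite[Corollary 2.5.13]{Id}, together with the corresponding estimate for the closed manifolds that occur in his study of homotopy invariance \cite[\S2]{Id}. These are all results about the first range of the $k$th stage. We treat every stage, every target and every range.

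Fix a map $f:M\to N$. Let $\emb_f(M)$ and $\T_k$ be the homotopy fibers over $f$ of the maps from $\emb(M,N)$ and $\T_k\emb(M,N)$ to $\map(M,N)$. For $N=\RR^n$, passing to these fibers changes nothing.

We first describe the simplest of our cobordism spaces. A graph on $k\geq2$ vertices is \emph{$2$-connected} if it is connected and stays so when any one vertex is deleted. Consider the simplex of nonnegative weights, with sum $1$, on the edges of the complete graph on $\{1,\dots,k\}$. Let $W_k$ be the open subset where the edges of positive weight form a $2$-connected graph. It is a manifold with corners. Put
\[
E_k=\{(x,w,z,\gamma_1,\dots,\gamma_k)\}/\Sigma_k ,
\]
where $x\in\conf_k(M)$, $w\in W_k$, $z\in N$, and $\gamma_i$ is a path from $f(x_i)$ to $z$. Let $\partial E_k$ be the part where $w\in\partial W_k$. Let $P$ and $Q$ be the flat bundles given by the reduced permutation representations of $\Sigma_k$ on vertices and on edges. Set
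\[
\xi_k=TN\otimes P-Q-T\tbinom Mk,\qquad d_k=km-(k-1)n+\tbinom k2-1 .
\]
The space $C_k$ is the infinite loop space of the Thom spectrum of $\xi_k$ over $(E_k,\partial E_k)$. Its homotopy groups are the twisted cobordism groups
\[
\pi_jC_k=\Om^{\xi_k}_{d_k+j}(E_k,\partial E_k).
\]
For $k=2$ the space $W_2$ is a point, and this is the cobordism group of double points. For $k=3$ the space $W_3$ is an open triangle and $Q\cong P$. If moreover $N=\RR^n$, then $\pi_0C_3$ is Munson's group $\Om_{3m-2n+2}^{(n-1)P-T\binom M3}\binom M3$. In Section \ref{spaces} we define further cobordism spaces $C_{k,r,\omega}$ in the same way, from $r$-tuples of weighted graphs whose union is $2$-connected.

\begin{thm}\label{main}
Let $M^m$ be closed, let $N^n$ be any manifold without boundary, and suppose $n\geq3$ and $m\leq n$. For every $f:M\to N$ and $k\geq2$, the map $\T_k\to\T_{k-1}$ factors through a tower
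\[
\T_k\longrightarrow\cdots\longrightarrow\T_{k,2}\longrightarrow\T_{k,1}\longrightarrow\T_{k,0}=\T_{k-1}
\]
with the following properties, for all $r\geq1$.
\begin{enumerate}
\item[(a)] There is an infinite loop space $C_{k,r}$ and a homotopy cartesian square
\[
\begin{CD}
\T_{k,r} @>>> \ast\\
@VVV @VVV\\
\T_{k,r-1} @>{\kappa_r}>> C_{k,r}.
\end{CD}
\]
\item[(b)] The map $\T_k\to\T_{k,r}$ is $\bigl(\max(k,r+1)(n-2)+1-km\bigr)$-connected. In particular $\T_k\simeq\holim_r\T_{k,r}$.
\item[(c)] $C_{k,1}\simeq C_k$. In general $C_{k,r}$ is a finite extension of the cobordism spaces $C_{k,r,\omega}$, so that $\T_{k,r}\to\T_{k,r-1}$ is a finite composite of principal fibrations classified by maps to these spaces.
\end{enumerate}
\end{thm}

Thus in codimension at least three the whole homotopy type of $\emb_f(M)$ is assembled from immersions and cobordism spaces, and finitely many steps suffice in any given degree. The cobordism spaces depend only on $M$, $N$ and $f$, and not on the point to be lifted. The step $r=1$ already extends Theorem \ref{Munson} to all stages and targets.

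\begin{thm}\label{square}
If $n-m\geq3$ and $k\geq2$, the square
\[
\begin{CD}
\emb_f(M) @>>> \ast\\
@VVV @VVV\\
\T_{k-1} @>{\kappa_1}>> C_k
\end{CD}
\]
is $c$-cartesian, where $c=k(n-m-2)+1-m$. Whenever $m\geq1$ and $c\geq1$, there are $M^m$ and $N^n$ for which it is not $(c+1)$-cartesian.
\end{thm}

For $t\in\T_{k-1}$ write $Z_k(t)\in\Om^{\xi_k}_{d_k}(E_k,\partial E_k)$ for the class of $\kappa_1(t)$.

\begin{cor}\label{cor}
Suppose $n\geq3$ and $n-m\geq2$. Then $t$ lifts to $\T_k$ if and only if $Z_k(t)=0$. In that case $\Om^{\xi_k}_{d_k+1}(E_k,\partial E_k)$ acts freely and transitively on the components of the space of lifts.

Suppose $n-m\geq3$, and choose $K\geq2$ with $K(n-m-2)\geq m-1$. An immersion $f$ is regularly homotopic to an embedding if and only if its successive lifts can be chosen so that $Z_2,\dots,Z_K$ vanish.
\end{cor}

No connectivity hypothesis is made on $N$. For example, the first part applies at every stage to surfaces in an arbitrary $4$-manifold.

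The closest earlier work is Idrissi's. Block graphs, the small diagonal and the complex of $2$-connected graphs are all used in \cite{Id}, and Lemma \ref{blocks} below is contained in \cite[\S1.1]{Id}. For the targets treated there, the case $r=1$ of our Lemma \ref{kpoints} is his estimate, which he proves by computing Whitehead products. In particular, for $N=\RR^n$ the connectivity in Theorem \ref{square} can also be deduced from his result by handle induction. What is new here is the exact resolution, with all the steps $r\geq2$ and their estimates, and the embedding theorems for arbitrary $N$.

The main point is Proposition \ref{estimate}, which bounds all smash powers of the stabilized configuration spaces at once by a counting argument. We combine it with the Taylor tower of the identity functor. The handle induction follows Weiss and Munson. The description of stabilized configuration spaces by diagonals and partitions is in the spirit of Arone \cite{Ar}.

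\subsection{Conventions}

We work in the $\infty$-categories of spaces and spectra, so diagrams and group actions are homotopy coherent. A map is $c$-connected if its homotopy fibers are $(c-1)$-connected. For a spectrum $Y$, we write $Y\geq c$ if $\pi_jY=0$ for $j<c$. Function spectra are denoted by $F(-,-)$, and one-point compactifications by $W^+$. For an unbased space $Z$ put
\[
\widetilde Z=\fib(\Sigma^\infty_+Z\to\Sph).
\]
If $Z$ is $c$-connected then $\widetilde Z\geq c+1$. Throughout, $I=\{1,\dots,k\}$ and $\binom Mk=\conf_k(M)/\Sigma_k$.

\section{Preliminary material}

\subsection{Cubes and posets}

A cube is $c$-cartesian if the map from its initial vertex to the homotopy limit of the other vertices is $c$-connected. We use the following standard facts. The first two are Theorem 2.3 and Proposition 1.22 of \cite{G2}.
\begin{enumerate}
\item[(C1)] A strongly cocartesian $p$-cube whose initial maps are $c$-connected is $(1+p(c-1))$-cartesian.
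\item[(C2)] A map of punctured $(p+1)$-cubes that is $c$-connected at each vertex induces a $(c-p)$-connected map of homotopy limits.
\item[(C3)] The homotopy limit of a contravariant diagram on a poset $\mathcal P$ can be computed on $\mathcal P'\subset\mathcal P$, provided that $\{q\in\mathcal P':q\geq p\}$ is contractible for each $p$.
\item[(C4)] Let $\mathcal P$ be the union of an increasing family of downward closed subsets $\mathcal P_\alpha$, indexed by a poset. If each element of $\mathcal P$ lies in $\mathcal P_\alpha$ for a least $\alpha$, then $\holim_{\mathcal P}\simeq\holim_\alpha\holim_{\mathcal P_\alpha}$.
\end{enumerate}

Let $\mathcal P$ be a finite poset. For a spectrum $\Lambda$ and $p\in\mathcal P$, let $\Lambda_{\geq p}$ be the contravariant diagram that is constant with value $\Lambda$ on $\{q\geq p\}$ and zero elsewhere. It is right Kan extended from $\{p\}$. Its homotopy limit over a downward closed subset is therefore $\Lambda$ if the subset contains $p$, and zero otherwise.

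\begin{lem}\label{layers}
Every contravariant diagram $D$ of spectra on $\mathcal P$ is a finite extension of the diagrams $\Lambda(p)_{\geq p}$, where $\Lambda(p)=\fib(D(p)\to\holim_{q<p}D(q))$.
\end{lem}

\begin{proof}
List the elements as $p_1,p_2,\dots$ so that each initial segment $\mathcal P_j$ is downward closed. Put $D_j(p)=\holim_{q\in\mathcal P_j,\,q\leq p}D(q)$. Then $D_0=0$, and the last $D_j$ is $D$. The map $D_j(p)\to D_{j-1}(p)$ is an equivalence unless $p\geq p_j$. If $p\geq p_j$, it is pulled back from $D(p_j)\to\holim_{q<p_j}D(q)$. So the fiber of $D_j\to D_{j-1}$ is $\Lambda(p_j)_{\geq p_j}$.
\end{proof}

\subsection{Calculus of functors and spaces of embeddings}

We consider contravariant functors on the open subsets of $M$ that are good in the sense of \cite{We}, and call them cofunctors. A cofunctor $F$ is \emph{polynomial of degree $\leq j$} if, for disjoint closed subsets $A_0,\dots,A_j$ of an open set $U$, the cube $S\mapsto F(U\setminus\bigcup_{i\in S}A_i)$ is cartesian. Let $\mathcal O_j$ be the poset of disjoint unions of at most $j$ open balls. Then $\T_jF$ is the homotopy right Kan extension of $F|\mathcal O_j$. We need the following from \cite[\S\S5--7]{We}.
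\begin{enumerate}
\item[(W1)] $\T_jF$ is polynomial of degree $\leq j$. The map $F\to\T_jF$ is an equivalence on $\mathcal O_j$, and it is an equivalence everywhere if $F$ is polynomial of degree $\leq j$. Hence, if $F\to F'$ is an equivalence on $\mathcal O_j$ and $Y$ is polynomial of degree $\leq j$, then $\map(F',Y)\simeq\map(F,Y)$.
\item[(W2)] Given a fibration over the space of ordered or unordered $j$-point configurations in $M$, its sections over the configurations in $U$ form a cofunctor of $U$ that is polynomial of degree $\leq j$.
\item[(W3)] If $\Gamma$ is the cofunctor of sections of a parametrized spectrum over $\binom Mk$, with $M$ closed, then the fiber of $\Gamma(M)\to\T_{k-1}\Gamma(M)$ is the spectrum of compactly supported sections.
\end{enumerate}

We regard $\emb_f$ as the cofunctor $U\mapsto\fib_{f|U}(\emb(U,N)\to\map(U,N))$. The functor $\T_j$ preserves homotopy limits, and $\map(-,N)$ is polynomial of degree $\leq1$. So $\T_j\emb_f(M)$ is the space $\T_j$ of the introduction, and Theorem \ref{GKW} holds for $\emb_f$.

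\subsection{The Taylor tower of the identity}

Let $Z\to P_rZ$ be Goodwillie's approximations to the identity functor of \emph{unbased} spaces, with $P_0Z=\ast$. If $Z$ is simply connected, the connectivity of $Z\to P_rZ$ tends to infinity with $r$ \cite{G2,G3}. For $r\geq1$ there is a natural cartesian square
\begin{equation}\label{identity}
\begin{CD}
P_rZ @>>> \ast\\
@VVV @VVV\\
P_{r-1}Z @>>> \Om^\infty\Sigma L_rZ,
\end{CD}
\qquad\qquad L_rZ=(\partial_r\wedge\widetilde Z^{\wedge r})_{h\Sigma_r}.
\end{equation}
The existence of such a square with a homogeneous functor in the lower right corner is \cite[Lemma 2.2]{G3}; for unbased values see \cite[\S6.1.2]{Lu} or \cite{ABFJ}. The contractible corner gives that functor a base point. By \cite[Theorems 2.1 and 4.1]{G3} it is then an infinite loop space, determined by its restriction to based spaces. There it is known from \cite{Jo,AM}. The $\Sigma_r$-spectrum $\partial_r$ is dual to the partition complex $K_r$, which is a wedge of spheres of dimension $r-1$. In particular $\partial_r\geq1-r$. For $r=1$ we may take (\ref{identity}) to exhibit $P_1Z$ as the space of paths between the two poles in $\Om^\infty\Sigma^\infty SZ$, where $SZ$ is the unreduced suspension.

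We use the following model for $K_r$. Let $V_r$ be the space of weights in $[0,\infty)$ on the edges of the complete graph on $\{1,\dots,r\}$ whose support is a connected graph on that vertex set. Then $V_1^+=S^0=K_1$. For $r\geq2$, $K_r$ is the smash product of $S^1$ with the unreduced suspension of the poset of proper nontrivial partitions. The space $V_r^+$ has the same description with the poset of nonempty disconnected graphs in place of the partitions. Sending a graph to its set of components is an equivariant map between these posets and has an adjoint. Hence
\begin{equation}\label{partial}
\partial_r\simeq F(V_r^+,\Sph).
\end{equation}

\subsection{Graphs and configuration spaces}

A \emph{graph} will now be a set of two-element subsets of $I$. Let $K$ be the complete graph, and let $\Sep$ be the poset of \emph{separable} graphs, that is, those which are not $2$-connected. A \emph{block} of a graph is a maximal $2$-connected subgraph on two or more of the vertices; a bridge is a block. A \emph{block graph} is one whose blocks are complete. Completing the blocks of $G$ gives the least block graph containing $G$, and this is separable if $G$ is.

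Fix $y\in N^I$. For a graph $G$ put
\[
O_G=\{z\in N^I: z_i\neq z_j\text{ for }ij\in G\},\qquad X_G=\fib_y(O_G\to N^I).
\]
By general position $X_G$ is $(n-2)$-connected, hence simply connected. For $S\subset I$ let $X_S$ be the space associated with the complete graph on $S$. It is the homotopy fiber of $\conf_S(N)\to N^S$, and is contractible if $|S|\leq1$.

Let $\mathcal P$ be the poset of simplicial complexes with vertex set $I$. For $\D\in\mathcal P$ put $X(\D)=\holim_{S\in\D}X_S$. Finally, put
\[
X=X_K,\qquad B=\holim_{S\subsetneq I}X_S .
\]

\begin{lem}\label{BM}
For $|S|\geq2$, the map $X_S\to\holim_{T\subsetneq S}X_T$ is $((|S|-1)(n-2)+1)$-connected.
\end{lem}

\begin{proof}
The cube $T\mapsto N^T$, $T\subset S$, is cartesian. So it suffices to prove the estimate for the cube $T\mapsto\conf_T(N)$. View this as a map of cubes by forgetting one point. Its fibers are the cubes obtained by removing from $N$ the subsets of a set of $|S|-1$ points. These are strongly cocartesian with $(n-1)$-connected maps, and (C1) applies.
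\end{proof}

Let $\mathcal Q\subset\mathcal P$ consist of the complexes whose $1$-skeleton is separable. It is downward closed.

\begin{lem}[cf.\ {\cite[\S1.1]{Id}}]\label{blocks}
For any functor $L$ from spaces to spaces or spectra,
\[
\holim_{G\in\Sep}L(X_G)\simeq\holim_{\D\in\mathcal Q}L(X(\D)),
\]
compatibly with the maps from $L(X)$. Moreover $\holim_{G\in\Sep}X_G\simeq B$.
\end{lem}

\begin{proof}
Let $G$ be a block graph and $\Cl G$ its complex of cliques. We claim that $X_G\to X(\Cl G)$ is an equivalence. This is clear if $G$ has no edges. Otherwise choose a block, with vertex set $S$, that meets the union $G'$ of the other blocks in at most one vertex. The projections $\conf_S(N)\to N$ are fibrations, so $X_G\simeq X_{G'}\times X_S$. The complexes $\Cl G'$ and $2^S$ share no edge, so $X(\Cl G)\simeq X(\Cl G')\times X_S$. The claim follows by induction on the number of blocks.

Every separable graph lies in a least separable block graph. Every complex in $\mathcal Q$ lies in $\Cl G$ for a least separable block graph $G$. By (C3), both homotopy limits can be computed over the separable block graphs, where the diagrams agree.

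The subsets that occur as faces of complexes in $\mathcal Q$ are exactly the proper subsets of $I$, and each occurs in a least such complex. The last statement follows from (C4).
\end{proof}

All of these constructions are functorial in $y$ and natural for permutations of $I$. They therefore define spaces and spectra parametrized over $(N^I)_{h\Sigma_k}$. We pull them back to $\binom Mk$ by means of $f$.

\section{Cobordism spaces}

\subsection{Weighted graphs}\label{spaces}

The \emph{rank} $\rk\pi$ of a partition $\pi$ of $I$ is $k$ minus the number of its parts. Let $\Delta_\pi\subset N^I$ be the submanifold of tuples that are constant on each part. Its normal bundle $\nu_\pi$ has rank $n\rk\pi$. For a graph $H$, let $\pi(H)$ be the partition of $I$ into components.

Let $\bpi=(\pi_1,\dots,\pi_r)$ be a tuple of partitions of positive rank, and put $\rk\bpi=\sum_a\rk\pi_a$. Consider tuples $(u;w_1,\dots,w_r)$, in which $u$ assigns nonnegative weights to the edges on $\{1,\dots,r\}$, each $w_a$ assigns nonnegative weights to the edges on $I$, and the sum of all the weights is $1$. Let $W_\bpi$ be the set of those for which
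\begin{enumerate}
\item[(i)] the support of $u$ is a connected graph on $\{1,\dots,r\}$;
\item[(ii)] the components of the support of $w_a$ are the parts of $\pi_a$, for each $a$;
\item[(iii)] the union of the supports of the $w_a$ is $2$-connected.
\end{enumerate}
This is an open subset of a closed face of a simplex, and so a manifold with corners.

\begin{defn}\label{cobdef}
Let $E_\bpi$ be the space of tuples $(x,w,\gamma_1,\dots,\gamma_r)$ with $x\in\conf_k(M)$, $w\in W_\bpi$, and $\gamma_a$ a path in $N^I$ from $f\circ x$ to $\Delta_{\pi_a}$. Put
\[
E_{k,r,\omega}=\Bigl(\coprod_{\rk\bpi=\omega}E_\bpi\Bigr)_{h(\Sigma_k\times\Sigma_r)},\qquad
\xi=\bigoplus_a\nu_{\pi_a}-T\conf_k(M)-TW_\bpi .
\]
Let $\partial E_{k,r,\omega}$ be the part where $w\in\partial W_\bpi$. The \emph{cobordism space} $C_{k,r,\omega}$ is the infinite loop space of the Thom spectrum of $\xi$ over the pair $(E_{k,r,\omega},\partial E_{k,r,\omega})$.
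\end{defn}

By the Pontryagin--Thom construction, $\pi_jC_{k,r,\omega}$ is the cobordism group of compact manifolds $Z$ with a map of pairs $(Z,\partial Z)\to(E_{k,r,\omega},\partial E_{k,r,\omega})$ and a stable trivialization of $TZ\oplus\xi$. The dimension of $Z$ over the part indexed by $\bpi$ is $j+km+\dim W_\bpi-n\omega$.

Only the values $r\leq\omega\leq r(k-1)$ occur. If $r=1$, then $W_\bpi$ is empty unless $\pi_1$ has a single part. In that case $W_\bpi=W_k$ and $\nu_{\pi_1}=TN\otimes P$, so $C_{k,1,k-1}=C_k$.

\subsection{The coefficient spectra}

For a contravariant diagram $D$ of spectra on the poset of graphs, put
\[
\Psi(D)=\fib\Bigl(D_K\to\holim_{G\in\Sep}D_G\Bigr).
\]
This is a finite homotopy limit, so it commutes with smash products by a fixed spectrum and with homotopy orbits. Define
\begin{equation}\label{Er}
\E_r=\Sigma\Psi(L_rX_\bullet)\simeq\Sigma\bigl(\partial_r\wedge\Psi(\widetilde X_\bullet^{\wedge r})\bigr)_{h\Sigma_r}.
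\end{equation}

Let $\Theta_\pi$ be the cofiber of $\Sigma^\infty_+\fib_y(N^I\setminus\Delta_\pi\to N^I)\to\Sph$. By the tubular neighborhood theorem, it is the Thom spectrum of $\nu_\pi$ over the space of paths from $y$ to $\Delta_\pi$. Put $\Theta_\bpi=\bigwedge_a\Theta_{\pi_a}$. The assignment $H\mapsto\Theta_{\pi(H)}$ is covariant in the graph $H$.

\begin{lem}\label{MV}
Naturally in $G$, we have $\widetilde X_G\simeq\Sigma^{-1}\holim_{\emptyset\neq H\subset G}\Theta_{\pi(H)}$.
\end{lem}

\begin{proof}
Both sides vanish if $G=\emptyset$. Otherwise consider the cube of open subsets of $N^I$ given by $U_\emptyset=O_G$ and
\[
U_H=\bigcup_{e\in H}O_{\{e\}}=N^I\setminus\Delta_{\pi(H)}\qquad(\emptyset\neq H\subset G).
\]
To see that it is cocartesian, it suffices by \cite[Theorem A.3.1]{Lu} to check that for each $z\in U_G$ the poset $\{H\subsetneq G:z\in U_H\}$ is contractible. If $z\in O_G$, it has a least element. If not, then $J=\{e\in G:z\in O_{\{e\}}\}$ is a nonempty proper subset of $G$, and $H\supset H\cap J\subset J$ is a contraction.

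Taking homotopy fibers over $y$ preserves cocartesian cubes. Applying $Z\mapsto\widetilde Z$ then gives a cocartesian, hence cartesian, cube of spectra. This is the assertion.
\end{proof}

\begin{prop}\label{graded}
The parametrized spectrum $\E_r$ has a finite tower of quotients, ending in zero, whose successive fibers are
\[
\E_{r,\omega}=\Bigl(\bigvee_{\rk\bpi=\omega}F(W_\bpi^+,\Theta_\bpi)\Bigr)_{h\Sigma_r}.
\]
The space of compactly supported sections of $\Om^\infty\E_{r,\omega}$ over $\binom Mk$ is $C_{k,r,\omega}$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the poset of $r$-tuples $\bH=(H_1,\dots,H_r)$ of nonempty graphs. It is the face poset of the $r$-fold product of the simplex of edge weights. Write $\bpi(\bH)=(\pi(H_a))_a$ and $\Theta_\bH=\Theta_{\bpi(\bH)}$. Let $\mathcal H_\omega\subset\mathcal H$ consist of the tuples for which $\bigcup H_a$ is separable or $\rk\bpi(\bH)\leq\omega$. These subsets are downward closed and invariant under $\Sigma_k\times\Sigma_r$. The first, $\mathcal H_0$, consists of the tuples with separable union, and $\mathcal H_{r(k-1)}=\mathcal H$.

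Let $\Sigma_r$ permute the coordinates of $\RR^r$. By Lemma \ref{MV}, $\widetilde X_G^{\wedge r}$ is $S^{-\RR^r}$ smashed with the homotopy limit of $\Theta_\bH$ over the tuples with $\bigcup H_a\subset G$. By (C4),
\[
\Psi(\widetilde X_\bullet^{\wedge r})\simeq S^{-\RR^r}\wedge\fib\Bigl(\holim_{\mathcal H}\Theta_\bH\to\holim_{\mathcal H_0}\Theta_\bH\Bigr).
\]
Replacing $\mathcal H$ by the subsets $\mathcal H_\omega$ gives a finite tower of quotients.

The fiber of $\holim_{\mathcal H_\omega}\to\holim_{\mathcal H_{\omega-1}}$ is the homotopy limit over $\mathcal H_\omega$ of the diagram obtained by replacing the values on $\mathcal H_{\omega-1}$ by zero. Comparable tuples of the same rank have the same partitions. So this diagram is a sum, over the $\bpi$ of rank $\omega$, of diagrams that are constant with value $\Theta_\bpi$ on the upward closed subset
\[
\mathcal U_\bpi=\{\bH:\bpi(\bH)=\bpi,\ \textstyle\bigcup H_a\text{ is $2$-connected}\}
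\]
and zero elsewhere. The homotopy limit of such a summand is
\[
F\bigl(|\mathcal H_\omega|/|\mathcal H_\omega\setminus\mathcal U_\bpi|,\Theta_\bpi\bigr)=F(U_\bpi^+,\Theta_\bpi),
\]
where $U_\bpi$ is the union of the open faces belonging to $\mathcal U_\bpi$. Rescaling weights gives homeomorphisms
\[
V_r\times(0,\infty)^r\times U_\bpi\cong(0,\infty)\times W_\bpi
\]
that are compatible with the group actions. The first assertion now follows from (\ref{partial}) and (\ref{Er}).

For the second, recall Poincar\'e duality for a manifold $Y$ and a parametrized spectrum $\mathcal F$. It identifies the compactly supported sections of $\mathcal F$ with the homology of $(Y,\partial Y)$ with coefficients in $S^{-TY}\wedge\mathcal F$. Apply it to $\binom Mk$ and to $W_\bpi$. Homology commutes with homotopy orbits, and $\Theta_\bpi$ is the Thom spectrum of $\bigoplus\nu_{\pi_a}$ over the space of paths $(\gamma_1,\dots,\gamma_r)$. The result is the Thom spectrum of Definition \ref{cobdef}.
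\end{proof}

\subsection{The maps $\kappa_r$}\label{kappa}

We first construct a tower between $X$ and $B$. By Lemma \ref{blocks}, $B$ maps to $\holim_{G\in\Sep}P_rX_G$. Let $B_r$ be the homotopy pullback of
\[
P_rX\longrightarrow\holim_{G\in\Sep}P_rX_G\longleftarrow B .
\]
Then $B_0=B$, and $X$ maps compatibly to all the $B_r$. Apply (\ref{identity}) to each $X_G$ and interchange homotopy limits. This gives a cartesian square
\begin{equation}\label{Br}
\begin{CD}
B_r @>>> \ast\\
@VVV @VVV\\
B_{r-1} @>>> \Om^\infty\E_r .
\end{CD}
\end{equation}

For $U\subset M$ open, let $A(U)$, $A_r(U)$ and $\Gamma_r(U)$ be the sections over $\binom Uk$ of $X$, $B_r$ and $\E_r$. Define
\[
C_{k,r}=\Om^\infty\fib(\Gamma_r\to\T_{k-1}\Gamma_r).
\]
This cofunctor is polynomial of degree $\leq k$ and contractible on $\mathcal O_{k-1}$. Its value on $M$ is the space in Theorem \ref{main}.

A point of $\emb_f(U)$ can be evaluated on configurations in $U$. This gives a map $\emb_f\to A$. We shall construct cofunctors $\T_{k,r}$, polynomial of degree $\leq k$, and commutative squares
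\begin{equation}\label{eval}
\begin{CD}
\emb_f @>>> A\\
@VVV @VVV\\
\T_{k,r} @>>> A_r
\end{CD}
\end{equation}
in which the left vertical map is an equivalence on $\mathcal O_{k-1}$.

Start with $\T_{k,0}=\T_{k-1}\emb_f$. The composite $\emb_f\to A\to A_0$ factors through
\[
U\longmapsto\Bigl(\holim_{S\subsetneq I}\Gamma(\conf_S(U);X_S)\Bigr)^{h\Sigma_k},
\]
where $\Gamma$ denotes sections and the map to $A_0$ is pullback along the projections $\conf_I(U)\to\conf_S(U)$. By (W2) this cofunctor is polynomial of degree $\leq k-1$. So (W1) supplies (\ref{eval}) for $r=0$.

Suppose that (\ref{eval}) is given for $r-1$. By (\ref{Br}) we have a map
\[
\T_{k,r-1}\to A_{r-1}\to\Om^\infty\Gamma_r
\]
and a nullhomotopy of its restriction to $\emb_f$. Compose with the map to $\Om^\infty\T_{k-1}\Gamma_r$. By (W1), the resulting nullhomotopy extends from $\emb_f$ to $\T_{k,r-1}$, in an essentially unique way. We obtain a lift
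\[
\kappa_r:\T_{k,r-1}\to C_{k,r},
\]
together with a nullhomotopy on $\emb_f$ that lifts the given one.

Define $\T_{k,r}$ to be the homotopy fiber of $\kappa_r$. It receives a map from $\emb_f$, and it maps to $\fib(A_{r-1}\to\Om^\infty\Gamma_r)=A_r$. This gives (\ref{eval}) for $r$. Since the $\T_{k,r}$ are polynomial of degree $\leq k$, the maps from $\emb_f$ factor compatibly through $\T_k\emb_f$.

\subsection{The first obstruction as a manifold}

This subsection explains $Z_k$ geometrically and is not used in the proofs. Let $\Delta\subset N^I$ be the small diagonal. A point $t\in\T_{k-1}$ gives, for each $x\in\conf_k(M)$, a point of $\holim_\Sep X_G$. Since $O_G$ misses $\Delta$ for $G\neq\emptyset$, we get a map to $N^I\setminus\Delta$ from the complex of weights with separable support. We also get a homotopy in $N^I$ from this map to the constant $f\circ x$. Use the homotopy to extend the map over the whole simplex of weights. Near the fat diagonal of $M^k$ there is a preferred lift to $X$, so there the extension can be taken to miss $\Delta$. The transverse preimage of $\Delta$ lies in $\conf_k(M)\times W_k$, and its quotient by $\Sigma_k$ represents $Z_k(t)$.

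For $k=3$ and $N=\RR^n$, a point of $B$ amounts to nonzero vectors $v_{ij}=-v_{ji}$. We may then use the extension
\[
w\longmapsto\Bigl(\sum_jw_{ij}v_{ij}\Bigr)_{i\in I}.
\]
Indeed, suppose $w$ is supported on a separable graph and $z_i-z_j=v_{ij}$ on its edges. The inner product of this tuple with $z$ is $\sum w_{ij}|v_{ij}|^2>0$, so the two are joined by a segment that misses $\Delta$. The extension meets $\Delta$ exactly when $w_{12}v_{12}=w_{23}v_{23}=w_{31}v_{31}$. This is the condition used in \cite{Mu}, that the three vectors have the same direction.

\section{Proof of Theorem \ref{main}}

Part (a) holds by construction. Part (c) follows from (W3) and Proposition \ref{graded}: the finite tower of quotients of $\E_r$ induces one of $C_{k,r}$, and we take the fibers of the composites of $\kappa_r$ with the quotient maps. For part (b), put
\[
c_r=\max(k,r+1)(n-2)+1 .
\]
In Section \ref{handles} we reduce (b) to the following statement about $k$ points, which is proved in Section \ref{points}.

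\begin{lem}\label{kpoints}
For $r\geq1$ and every $y\in N^I$, the map $X\to B_r$ is $c_r$-connected.
\end{lem}

\subsection{The handle induction}\label{handles}

We show that $\T_k\emb_f(U)\to\T_{k,r}(U)$ is $(c_r-kq)$-connected whenever $U$ is the interior of a compact codimension zero submanifold with handles of index at most $q$. Part (b) is the case $U=M$, $q=m$. The map is an equivalence on $\mathcal O_{k-1}$.

\emph{The case of $k$ balls.} Let $V$ be a disjoint union of balls with centers $x_1,\dots,x_k$, and put $y=f\circ x$. For $S\subset I$, let $V_S$ be the union of the corresponding balls. Taking values and derivatives at the centers gives an equivalence, natural in $S$,
\[
\emb_f(V_S)\simeq X_S\times\prod_{i\in S}\mathrm{Mono}(T_{x_i}M,T_{y_i}N).
\]
The cube formed by the products of spaces of monomorphisms is cartesian, because $k\geq2$. Also $\T_{k-1}\emb_f(V)\simeq\holim_{S\subsetneq I}\emb_f(V_S)$. Hence evaluation at $x$ identifies $\emb_f(V)$ with the homotopy pullback $\T_{k,0}(V)\times_BX$.

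Next, $\Gamma_r(V)$ is a product over the components of $\binom Vk$. The total fiber of the cube $S\mapsto\Gamma_r(V_S)$ is the factor belonging to the component with one point in each ball. That component is contractible. So evaluation at $x$ is an equivalence $C_{k,r}(V)\simeq\Om^\infty\E_r$. By (\ref{Br}) and induction on $r$,
\[
\T_{k,r}(V)\simeq\T_{k,0}(V)\times_BB_r .
\]
Thus $\emb_f(V)\to\T_{k,r}(V)$ is a pullback of $X\to B_r$. It is $c_r$-connected by Lemma \ref{kpoints}.

\emph{The case $q=0$.} Let $U$ be a finite disjoint union of balls. A cofunctor $F$ that is polynomial of degree $\leq k$ satisfies $F(U)\simeq\holim_{|S|\leq k}F(U_S)$, where $S$ runs over sets of balls. The map from this limit to the limit over $|S|<k$ is pulled back from the product, over $|S|=k$, of the maps $F(U_S)\to\holim_{T\subsetneq S}F(U_T)$. Our two cofunctors agree on fewer than $k$ balls. So our map on $U$ is a pullback of the product of the maps on the $U_S$ with $|S|=k$, and is $c_r$-connected.

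\emph{The case $q>0$.} Arrange that the $q$-handles are attached last and disjointly. In each of them choose $k+1$ disjoint parallel thickened cocores. For $0\leq i\leq k$, let $A_i\subset U$ be the union of the $i$th ones. If $S$ is nonempty, $U\setminus\bigcup_{i\in S}A_i$ is the interior of a handlebody with handles of index at most $q-1$. By induction our map is $(c_r-k(q-1))$-connected on each of these sets. Both cofunctors are polynomial of degree $\leq k$, so their values on $U$ are the homotopy limits over the nonempty $S$. By (C2), the map on $U$ is $(c_r-kq)$-connected. \qed

\subsection{The case of $k$ points}\label{points}

We need one combinatorial fact.

\begin{lem}\label{count}
Let $S_1,\dots,S_p$ be subsets of $I$ with at least two elements each, not necessarily distinct. Suppose that $p\geq2$ and that the union of the complete graphs on the $S_j$ is $2$-connected. Then $\sum_j(|S_j|-1)\geq\max(k,p)$.
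\end{lem}

\begin{proof}
The bound $p$ is clear. Form the bipartite incidence graph of the elements of $I$ and the indices $j$. It is connected, with $k+p$ vertices and $\sum|S_j|$ edges. If $\sum(|S_j|-1)\leq k-1$, it is a tree. Since $p\geq2$, some $v\in I$ lies in both $S_i$ and $S_j$ for some $i\neq j$. Choose $a\in S_i\setminus v$ and $b\in S_j\setminus v$. They lie in different branches of the tree at $v$. So deleting $v$ separates $a$ from $b$ in the union of the complete graphs, a contradiction.
\end{proof}

\begin{prop}\label{estimate}
For $r\geq2$, we have $\Psi(\widetilde X_\bullet^{\wedge r})\geq\max(k,r)(n-2)+r$.
\end{prop}

\begin{proof}
Consider the diagram $D(\D)=\widetilde{X(\D)}$ on the poset $\mathcal P$ of simplicial complexes. We first estimate the spectra $\Lambda(\D)$ of Lemma \ref{layers}. If $\D$ is discrete, then $X(\D)$ is contractible and $\Lambda(\D)=0$. Otherwise let $S_1,\dots,S_p$ be the \emph{facets} of $\D$, by which we mean its maximal faces with at least two elements. We claim that
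\begin{equation}\label{Lambda}
\Lambda(\D)\geq\sum_{j=1}^p\bigl((|S_j|-1)(n-2)+1\bigr).
\end{equation}

Let $\D^\circ$ be $\D$ with its facets removed. For $J\subset\{1,\dots,p\}$ put $\D_J=\D^\circ\cup\{S_j:j\in J\}$. Every proper subcomplex of $\D$ in $\mathcal P$ lies in a least $\D_J$, and this $\D_J$ is still proper. By (C3), $\Lambda(\D)$ is the total fiber of the cube $J\mapsto D(\D_J)$. Since $p\geq1$, it is also the total fiber of $J\mapsto\Sigma^\infty_+X(\D_J)$.

The space $X(\D_J)$ is the homotopy fiber product over $X(\D^\circ)$ of the spaces $X(\D_{\{j\}})$, $j\in J$. The map $X(\D_{\{j\}})\to X(\D^\circ)$ is a pullback of $X_{S_j}\to\holim_{T\subsetneq S_j}X_T$. By Lemma \ref{BM}, its homotopy fiber $F_{j,z}$ over any point $z$ is $(|S_j|-1)(n-2)$-connected. Now
\[
\Sigma^\infty_+X(\D_J)\simeq\hocolim_{z\in X(\D^\circ)}\bigwedge_{j\in J}\Sigma^\infty_+F_{j,z},
\]
naturally in $J$. Total fibers of cubes of spectra commute with homotopy colimits, so
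\[
\Lambda(\D)\simeq\hocolim_{z\in X(\D^\circ)}\bigwedge_{j=1}^p\widetilde F_{j,z}.
\]
This proves (\ref{Lambda}).

By Lemma \ref{layers}, $D$ is a finite extension of the diagrams $\Lambda(\D)_{\geq\D}$ with $\D$ not discrete. The smash product is exact in each variable. Hence $D^{\wedge r}$ is a finite extension of the diagrams
\begin{equation}\label{piece}
\bigl(\Lambda(\D_1)\wedge\dots\wedge\Lambda(\D_r)\bigr)_{\geq\D_1\cup\dots\cup\D_r},
\end{equation}
where $\D_1,\dots,\D_r$ are complexes, none of them discrete.

By Lemma \ref{blocks}, $\Psi(\widetilde X_\bullet^{\wedge r})$ is the fiber of the map from the value of $D^{\wedge r}$ on the full simplex to its homotopy limit over $\mathcal Q$. For the diagram (\ref{piece}), this fiber is zero if $\D_1\cup\dots\cup\D_r\in\mathcal Q$. Otherwise it is $\Lambda(\D_1)\wedge\dots\wedge\Lambda(\D_r)$.

In the second case, list the facets of all the $\D_a$, with repetitions, as $S_1,\dots,S_p$. Then $p\geq r\geq2$, and the complete graphs on the $S_j$ have $2$-connected union. By (\ref{Lambda}) and Lemma \ref{count},
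\[
\Lambda(\D_1)\wedge\dots\wedge\Lambda(\D_r)\geq(n-2)\sum_j(|S_j|-1)+p\geq\max(k,r)(n-2)+r .
\]
This bound is preserved by extensions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kpoints}]
Let $s\geq2$. We have $\partial_s\geq1-s$, and homotopy orbits preserve lower bounds. So (\ref{Er}) and Proposition \ref{estimate} give
\[
\E_s\geq\max(k,s)(n-2)+2 .
\]
By (\ref{Br}), the map $B_s\to B_{s-1}$ is $(\max(k,s)(n-2)+1)$-connected. Therefore $B_s\to B_r$ is $c_r$-connected for all $s>r\geq1$.

All the spaces $X_G$ are simply connected, so the connectivities of the maps $X_G\to P_sX_G$ tend to infinity with $s$. Since $\Sep$ is finite and $B\simeq\holim_\Sep X_G$, the same holds for $B\to\holim_\Sep P_sX_G$. It then holds for its pullback $B_s\to P_sX$, and so for $X\to B_s$. Choose $s$ so large that $X\to B_s$ is $c_r$-connected, and compose with $B_s\to B_r$.
\end{proof}

This completes the proof of Theorem \ref{main}.

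\subsection{Proofs of the consequences}

For $r=1$, Theorem \ref{main} says that the map
\[
\T_k\longrightarrow\T_{k,1}=\fib(\kappa_1:\T_{k-1}\to C_k)
\]
is $(k(n-m-2)+1)$-connected. Composing with the map of Theorem \ref{GKW} proves the first assertion of Theorem \ref{square}. The second is Proposition \ref{sharp} below.

If $n-m\geq2$, the displayed map is $1$-connected. It therefore induces a bijection on the components of the homotopy fibers over any $t\in\T_{k-1}$. The fiber of $\T_{k,1}$ over $t$ is the space of paths from $\kappa_1(t)$ to the base point of $C_k$. It is nonempty exactly when $Z_k(t)=0$, and its components then form a $\pi_1C_k$-torsor. This is the first part of Corollary \ref{cor}.

For the second part, an immersion $f$ determines a point of $\T_1$. By the first part, its component lifts to $\T_K$ exactly when successive lifts can be chosen with $Z_2,\dots,Z_K$ zero. By Theorem \ref{GKW} and the choice of $K$, the map $\emb_f(M)\to\T_K$ is surjective on components. So such a lift gives an embedding regularly homotopic to $f$. Conversely, a regular homotopy from $f$ to an embedding provides lifts to all stages. \qed

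\section{Links of spheres}

We finish by showing that the range in Theorem \ref{square} is the best possible.

Let $F_j$ be the total fiber of the cube $S\mapsto\conf_S(\RR^n)$, $S\subset\{1,\dots,j\}$. Forgetting the last point is a fibration with a section, and identifies $F_j$ with the total fiber of the $(j-1)$-cube $T\mapsto\bigvee_TS^{n-1}$. By the Hilton--Milnor theorem, $\Om F_j$ is a retract of $\Om\conf_j(\RR^n)$. It is the product of the factors indexed by the basic products that involve all $j-1$ spheres. In particular, the first nonzero homotopy group of $F_j$ is $\ZZ^{(j-2)!}$, in degree $(j-1)(n-2)+1$.

\begin{prop}\label{sharp}
Suppose $m\geq1$, $n-m\geq3$, $k\geq2$ and $c=k(n-m-2)+1-m\geq1$. Let $M$ be a disjoint union of $k+1$ copies of $S^m$, and let $N=\RR^n$. Then the square in Theorem \ref{square} is not $(c+1)$-cartesian.
\end{prop}

\begin{proof}
Take as base point a link whose components lie in disjoint balls. Let $L$ be the fiber of $\T_{k+1}\to\T_k$. By \cite[Theorem 9.2]{We}, evaluation identifies $L$ with the space of compactly supported sections of a fibration over $\binom M{k+1}$ with fiber $F_{k+1}$.

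The configurations with one point on each sphere form a compact component $\Pi=(S^m)^{k+1}$ of $\binom M{k+1}$. The base point evaluates to a nullhomotopic map $\Pi\to\conf_{k+1}(\RR^n)$. Hence $\map(\Pi,F_{k+1})$ is a factor of $L$, and the composite
\[
\map(\Pi,F_{k+1})\to L\to\T_{k+1}\to\map(\Pi,\conf_{k+1}(\RR^n))
\]
is induced by $F_{k+1}\to\conf_{k+1}(\RR^n)$. After looping it has a left inverse, so it is injective on $\pi_c$.

Since $c+\dim\Pi=k(n-2)+1$, we have
\[
\pi_c\map(\Pi,F_{k+1})\cong H^{\dim\Pi}(\Pi;\ZZ^{(k-1)!})\cong\ZZ^{(k-1)!}.
\]
This group injects into $\pi_c\T_{k+1}$ and maps to zero in $\pi_c\T_k$. By Theorem \ref{GKW}, $\pi_c\emb(M,\RR^n)\cong\pi_c\T_{k+1}$. The map $\emb(M,\RR^n)\to\T_{k,1}$ factors through $\T_k$, so it is not injective on $\pi_c$. It is therefore not $(c+1)$-connected.
\end{proof}

The steps $r\geq2$ in Theorem \ref{main} cannot be omitted either. Let $M$ consist of $k\geq3$ points and let $N=\RR^n$. The fiber of $\T_k\to\T_{k-1}$ is $F_k$. The basic products with one repeated letter make $\pi_{k(n-2)+1}F_k$ infinite. On the other hand, $W_k^+$ is a wedge of $(k-2)!$ spheres of dimension $2k-4$ \cite{BBLSW,Tu}. So $\Om C_k$ is the infinite loop space of a wedge of spheres of dimension $(k-1)(n-2)+1$, and its homotopy group in degree $k(n-2)+1$ is finite. Thus the estimate in Theorem \ref{main}(b) is attained for $r=1$ in this example. We make no claim of optimality for $r\geq2$.

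\end{document}
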